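\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Bilinear Hilbert transform along two polynomials]{A short proof of the bounds for the bilinear Hilbert transform along two polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dong's $L^p\times L^q\to L^r$ estimates for the bilinear Hilbert transform and maximal function along two polynomials with distinct leading and trailing degrees, in his full range of exponents. Decay at a single scale comes from a $TT^*$ argument in physical space. For $r\le1$ the scales are summed by an elementary inequality for conditional expectations. Only textbook results are quoted.
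\end{abstract}

\maketitle

\section{Introduction}

The Hilbert transform along a curve $\gamma$ in $\R^n$ sends $f$ to $\mathrm{p.v.}\int f(x-\gamma(t))\,dt/t$. Its $L^p$ theory, in which curvature makes up for the roughness of the kernel, is classical \cite{SW}. This note concerns a bilinear counterpart. For real polynomials $P$ and $Q$, let
\[
B_{P,Q}(f,g)(x):=\mathrm{p.v.}\int_\R f(x-P(t))\,g(x-Q(t))\,\frac{dt}{t},\qquad f,g\in\cS(\R).
\]
Linear $P$ and $Q$ give the operator of Lacey and Thiele \cite{LT97,LT99}. The curved theory began with Li's $L^2\times L^2\to L^1$ estimate for a pair consisting of $t$ and a higher power of $t$ \cite{Li}. Lie \cite{Lie1,Lie2} treated non-flat curves $(t,\gamma(t))$, and Li and Xiao \cite{LX} found the sharp range for $P(t)=t$ and $Q$ without linear term. Dong \cite{D} then allowed two polynomials. His result is stated in the following terms.

\begin{definition*}
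The \textbf{leading} and \textbf{trailing degrees} of a nonzero polynomial are the largest and smallest exponents that occur in it. The \textbf{correlation degree} of $P$ and $Q$ is the least natural number that bounds the multiplicities of all zeros of $P'-Q'$ in $\R\setminus\{0\}$.
\end{definition*}

\begin{theorem}[Dong]\label{main}
Let $P,Q$ be nonzero real polynomials with $P(0)=Q(0)=0$. Suppose that their leading degrees differ and that their trailing degrees differ, and let $d$ be their correlation degree. If $1<p,q<\infty$, $\frac1r=\frac1p+\frac1q$ and $r>\frac d{d+1}$, then
\[
\|B_{P,Q}(f,g)\|_r\le C_{P,Q,p,q}\|f\|_p\|g\|_q,\qquad f,g\in\cS(\R).
\]
\end{theorem}

Our purpose is to give a simpler proof. It also covers the maximal function
\[
\cM_{P,Q}(f,g)(x):=\sup_{\epsilon>0}\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}|f(x-P(t))\,g(x-Q(t))|\,dt.
\]

\begin{theorem}[Dong]\label{maximal}
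Under the hypotheses of Theorem \ref{main}, $\cM_{P,Q}$ maps $L^p\times L^q$ boundedly into $L^r$.
\end{theorem}

The proof in \cite{D} obtains single-scale decay from stationary phase, $TT^*$ and $\sigma$-uniformity. It sums the scales with the tree analysis of \cite{LX} and the paraproduct theorem of \cite{LiP}. Both steps have since been revisited. Hsu and Lin \cite{HsL} gave a short proof of a more general two-dimensional smoothing inequality, by analyzing the oscillatory multiplier. Becker and Krause \cite{BK} bounded multilinear maximal functions along monomial curves for $r\ge1$, using the smoothing theorem of \cite{KMPWW} and shifted maximal functions. Hu and Lie \cite{HuL} reached $r<1$ for the trilinear transform through shifted square functions and restricted weak-type interpolation. Guo, Li and Zhan \cite{GLZ} recovered the monomial case of Theorem \ref{main}, and extended it to any number of functions, by combining \cite{KMPWW} with a theory of translated paraproducts.

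The present proof needs no stationary phase expansion, uniformity dichotomy, time-frequency analysis, shifted operator or quasi-Banach interpolation. The following remarks say what replaces them and where the ingredients come from.

\medskip
\noindent Remarks.
1. To prove smoothing, we square the single-scale operator and use the two components of a chord of the curve as variables. This leads directly to an oscillatory integral operator of H\"ormander type \cite{H}, uniformly in the scale and for all frequencies of the inputs. Squaring and then applying H\"ormander's estimate is an old idea on the Fourier side; see \cite{B,Li,D}. The products $f(x)\overline{f(x-y)}$ are central in \cite{CDR}, and \cite{HsL} is the closest precedent. We express smoothing as continuity under translations, as in \cite{La}, because this form localizes without error terms.

2. For $r\le1$, replacing the terms of a nonnegative sum by their conditional expectations cannot decrease its $L^r$ norm by more than a constant factor. This is a case of the concave inequality in \cite[\S20]{Bu}. It reduces the sum over scales to a local $L^1$ estimate at one scale and the ordinary square function. I have not seen it applied to these operators before.

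3. We subtract two paraproducts at the outset. Each remaining term is then small either by smoothing or by the mean value theorem, so there is no separate treatment of stationary and non-stationary frequencies. The paraproducts are of the kind studied in \cite{MTT,LiP}. We bound them by the reverse square function estimate, which is also used in \cite{GLZ}.

\medskip
Section \ref{sec:red} reduces Theorem \ref{main} to one estimate, Proposition \ref{key}. Section \ref{sec:TT} proves the smoothing inequality. Section \ref{sec:Lr} deduces Proposition \ref{key} and Theorem \ref{maximal}.

Throughout, $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\simeq$, may depend on $P$, $Q$, the exponents and fixed cutoff functions. We write $M$ for the Hardy--Littlewood maximal operator, and
\[
M_sf:=(M|f|^s)^{1/s},\qquad \Delta_hf:=f-f(\cdot-h),\qquad \hat f(\xi):=\int f(x)e^{-ix\xi}\,dx.
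\]
The class $\cS_0:=\{f:\hat f\in C_c^\infty(\R\setminus\{0\})\}$ is dense in $L^p$.

\section{Decomposition and reduction}\label{sec:red}

Let $\rho$ be a smooth real function supported in $\{\frac12\le|t|\le2\}$, and put
\[
T_j(f,g)(x):=\int f(x-P(2^{-j}t))\,g(x-Q(2^{-j}t))\,\rho(t)\,dt,\qquad j\in\Z.
\]
If $\rho$ is odd and $\sum_j2^j\rho(2^jt)=1/t$, then $\sum_{|j|\le n}T_j(f,g)\to B_{P,Q}(f,g)$ pointwise for Schwartz $f,g$. Except where we say so, $\rho$ need not be odd.

The correlation degree matters only for individual scales. The next lemma is from \cite{D}. We keep the decomposition used there and replace interpolation by H\"older's inequality.

\begin{lemma}\label{single}
If $r>\frac d{d+1}$, then for each $j$ the operator $T_j$ is bounded from $L^p\times L^q$ to $L^r$.
\end{lemma}

\begin{proof}
For $r\ge1$ use the inequalities of Minkowski and H\"older. Let $r<1$ and $\theta:=\frac1r-1$, so that $d\theta<1$. Up to finitely many points, $\{2^{-j-1}\le|t|\le2^{1-j}\}$ is a union of intervals $E$ of the following kind: for each $\ell\in\{1,\frac12,\frac14,\dots\}$ there are $O(1)$ of them, with $|E|\le\ell$ and $|P'-Q'|\gtrsim\ell^d$ on $E$. (Constants in this proof depend on $j$.) Since $\sum_\ell\ell^{(1-d\theta)r}<\infty$, it suffices to show that
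\[
H(x):=\int_E|f(x-P(t))\,g(x-Q(t))|\,dt\quad\text{satisfies}\quad\|H\|_r\lesssim\ell^{1-d\theta}\|f\|_p\|g\|_q.
\]

Partition $\R$ into intervals $I$ of length $\ell$. For $(x,t)\in I\times E$, the points $x-P(t)$ and $x-Q(t)$ lie in intervals $I'$ and $I''$ of length $O(\ell)$. Both families $\{I'\}$ and $\{I''\}$ have bounded overlap. Put $F=|f(x-P(t))|^p$ and $G=|g(x-Q(t))|^q$. The map $(x,t)\mapsto(x-P(t),x-Q(t))$ is injective on $I\times E$, with Jacobian of size $\gtrsim\ell^d$. Hence, integrating over $I\times E$,
\[
\iint FG\lesssim\ell^{-d}\|f\|_{L^p(I')}^p\|g\|_{L^q(I'')}^q,\quad
\iint F\le\ell\|f\|^p_{L^p(I')},\quad
\iint G\le\ell\|g\|_{L^q(I'')}^q.
\]
We have $F^{1/p}G^{1/q}=(FG)^\theta F^{1/q'}G^{1/p'}$ and $\theta+\frac1{q'}+\frac1{p'}=1$. Two applications of H\"older's inequality give
\[
\|H\|_{L^r(I)}\le\ell^\theta\|H\|_{L^1(I)}\lesssim\ell^{1-d\theta}\|f\|_{L^p(I')}\|g\|_{L^q(I'')}.
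\]
Take $r$-th powers and sum over $I$, using H\"older's inequality once more.
\end{proof}

By Lemma \ref{single}, density and Fatou's lemma, Theorem \ref{main} follows from the next statement, which holds for all $p,q\in(1,\infty)$.

\begin{theorem}\label{large}
Let $\rho$ be odd and $N$ sufficiently large. Uniformly over finite sets $\cJ$ contained in $\{j>N\}$ or in $\{j<-N\}$,
\[
\Big\|\sum_{j\in\cJ}T_j(f,g)\Big\|_r\lesssim\|f\|_p\|g\|_q,\qquad f,g\in\cS_0.
\]
\end{theorem}

Fix such a set $\cJ$. From now on $j$ ranges over $\cJ$, and no constant depends on $j$ or $\cJ$. Let $a,b\ge1$ be the trailing degrees of $P,Q$ if $\cJ\subset\{j>N\}$, and their leading degrees otherwise. Since $a\ne b$, we may interchange $(f,P,p)$ and $(g,Q,q)$ if necessary to arrange that
\[
\delta_j:=2^{(a-b)j}\le2^{-N}.
\]
As $|j|\to\infty$ in the relevant direction, $2^{aj}P(2^{-j}t)$ and $2^{bj}Q(2^{-j}t)$ converge locally in $C^\infty$ to nonzero multiples of $t^a$ and $t^b$. Take the former as a new variable on each of the intervals $\pm[\frac12,2]$. This writes $T_j$ as a sum of two operators of the form
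\begin{equation}\label{normal}
\int f(x-2^{-aj}t)\,g(x-2^{-bj}v(t))\,\omega(t)\,dt.
\end{equation}
Here $\omega$ is smooth, real and supported in the interior of a fixed compact interval $J\not\ni0$, and $v$ converges in $C^\infty(J)$ to a nonzero multiple of $|t|^{b/a}$. For the limit function, $v''/v'=(\frac ba-1)/t$. So for large $N$ there is a $\Lambda$, independent of $j$, such that
\begin{equation}\label{curv}
|v'|,\ |v''|,\ |(v''/v')'|\ge\Lambda^{-1}\ \text{ on }J,\qquad\|v\|_{C^4(J)}+\|\omega\|_{C^2}\le\Lambda.
\end{equation}

The same substitution shows that $U_jf:=T_j(f,1)$ is convolution with $2^{aj}\kappa_j(2^{aj}\cdot)$, where the $\kappa_j$ are bounded in $C^1$, are supported in a fixed interval, and satisfy $\int\kappa_j=\int\rho$. It also gives
\begin{equation}\label{avg}
\int|f(x-P(2^{-j}t))\rho(t)|\,dt\lesssim2^{aj}\int_{|y|\le C2^{-aj}}|f(x-y)|\,dy\lesssim Mf(x).
\end{equation}
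Both facts have analogues for $V_jg:=T_j(1,g)$, with $Q,b$ in place of $P,a$.

Next we decompose in frequency. Let $\phi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\[
\widehat{S_kf}(\xi):=\phi(2^{-k}\xi)\hat f(\xi),\qquad f_k:=S_kf-S_{k-1}f.
\]
Since $1-e^{-i\xi}\ne0$ for $\frac12\le|\xi|\le2$, we can write
\begin{equation}\label{diff}
f_k=\Delta_{2^{-k}}\tilde f_k,\qquad\tilde f_k:=2^k\psi(2^k\cdot)*f,
\end{equation}
where $\hat\psi(\xi)=(\phi(\xi)-\phi(2\xi))/(1-e^{-i\xi})$, so that $\psi\in\cS_0$. The rapid decay of the kernel of $S_k$, together with $f_k=S_{k+1}f_k$, gives
\begin{equation}\label{const}
|S_kf(x-y)|\lesssim Mf(x),\qquad|f_k'(x-y)|\lesssim2^kMf_k(x)\qquad\text{for }|y|\lesssim2^{-k}.
\end{equation}

Fix $1<s<\min(p,q,2)$ and put $f_k^*:=M_sf_k+M_s\tilde f_k$, and likewise for $g$. The Littlewood--Paley and Fefferman--Stein inequalities \cite{G1} give $\|(\sum_k(f_k^*)^2)^{1/2}\|_p\lesssim\|f\|_p$. By Cauchy--Schwarz and H\"older, uniformly in $m,n\in\Z$,
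\begin{equation}\label{square}
\Big\|\sum_jf_{aj+m}^*\,g_{bj+n}^*\Big\|_r\lesssim\|f\|_p\|g\|_q.
\end{equation}
We also need the standard reverse inequality. If $0<r<\infty$ and $F_k$ are finitely many Schwartz functions with $\widehat{F_k}$ supported in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then
\begin{equation}\label{reverse}
\Big\|\sum_kF_k\Big\|_r\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_r.
\end{equation}
Indeed, Peetre's inequality bounds the $k$-th Littlewood--Paley piece of the sum by a multiple of $\sum_{|k'-k|\le3}M_\sigma F_{k'}$, for any $\sigma>0$. One then applies the Fefferman--Stein inequality and the square function characterization of $H^r$ (of $L^r$ if $r>1$); see \cite[\S2.2]{G2}.

\begin{lemma}\label{para}
Suppose that every row and every column of $\Omega\subset\Z^2$ is a set of consecutive integers. Then
\[
\Big\|\sum_{(k,l)\in\Omega}f_kg_l\Big\|_r\lesssim\|f\|_p\|g\|_q,\qquad f,g\in\cS_0.
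\]
\end{lemma}

\begin{proof}
The terms with $|k-l|\le2$ are handled by Cauchy--Schwarz, as in \eqref{square}. Those with $l\le k-3$ add up to $\sum_kF_k$, where
\[
F_k:=f_k\sum_{l\le k-3,\ (k,l)\in\Omega}g_l.
\]
The inner sum telescopes, so $|F_k|\lesssim|f_k|\,Mg$. Moreover, $F_k$ has the Fourier support required in \eqref{reverse}. Thus $\|\sum_kF_k\|_r\lesssim\|(\sum_k|f_k|^2)^{1/2}\|_p\|Mg\|_q$. The terms with $k\le l-3$ are symmetric.
\end{proof}

The main estimate, proved in the next two sections, is the following.

\begin{proposition}\label{key}
If $m,n\in\Z$ and $\max(m,n)\ge0$, then
\[
\Big\|\sum_j|T_j(f_{aj+m},g_{bj+n})|\Big\|_r\lesssim2^{-c\max(m,n)}\|f\|_p\|g\|_q,\qquad f\in L^p,\ g\in L^q.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{large}]
Since $\rho$ is odd, $\int\kappa_j=0$. Hence $U:=\sum_jU_j$ is a Calder\'on--Zygmund convolution operator with uniform constants: its multiplier is $O(\sum_j\min(|2^{-aj}\xi|,|2^{-aj}\xi|^{-1}))=O(1)$, and its kernel has derivative $O(|x|^{-2})$. So $U$ is bounded on $L^p$. Likewise $V:=\sum_jV_j$ is bounded on $L^q$.

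Let $\Omega:=\{(k,l):k/a\ge l/b\}$. We write $k=aj+m$ and $l=bj+n$, and note that $(k,l)\in\Omega$ exactly when $(m,n)\in\Omega$. Define
\[
R_j^{m,n}:=T_j(f_k,g_l)-
\begin{cases}
(U_jf_k)\,g_l,&(m,n)\in\Omega,\\
f_k\,(V_jg_l),&(m,n)\notin\Omega.
\end{cases}
\]
Then, all sums being finite,
\[
\sum_jT_j(f,g)=\sum_{(k,l)\in\Omega}(Uf)_k\,g_l+\sum_{(k,l)\notin\Omega}f_k\,(Vg)_l+\sum_{m,n}\sum_jR_j^{m,n}.
\]
Lemma \ref{para} bounds the first two sums. As $\|\cdot\|_r^{\min(r,1)}$ is subadditive, it remains to prove that
\begin{equation}\label{rem}
\Big\|\sum_jR_j^{m,n}\Big\|_r\lesssim2^{-c(|m|+|n|)}\|f\|_p\|g\|_q.
\end{equation}
Suppose that $(m,n)\in\Omega$. Then $m/a\ge|n|/b$ or $-n/b\ge|m|/a$.

In the first case $m\gtrsim|m|+|n|$, and Proposition \ref{key} takes care of $T_j(f_k,g_l)$. Using \eqref{diff} and moving the difference onto the kernel of $U_j$, we get $|U_jf_k|\lesssim2^{-m}M\tilde f_k$. So $|(U_jf_k)g_l|\lesssim2^{-m}f_k^*g_l^*$, and \eqref{square} applies.

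In the second case $-n\gtrsim|m|+|n|$, and we write
\[
R_j^{m,n}(x)=\int f_k(x-P(2^{-j}t))\,\big[g_l(x-Q(2^{-j}t))-g_l(x)\big]\,\rho(t)\,dt.
\]
Since $|Q(2^{-j}t)|\lesssim2^{n-l}$, the bracket is $O(2^nMg_l(x))$ by \eqref{const}. By \eqref{avg}, $|R_j^{m,n}|\lesssim2^nf_k^*g_l^*$, and \eqref{square} applies again.

For $(m,n)\notin\Omega$ the same argument works with the roles of $f$ and $g$ exchanged. This proves \eqref{rem}.
\end{proof}

\section{The $TT^*$ method}\label{sec:TT}

Let $v$ and $\omega$ satisfy \eqref{curv}, with $\omega$ supported in the interior of $J$. Up to a dilation, \eqref{normal} is the case $\delta=\delta_j$ of
\[
L(f,g)(x):=\int f(x-t)\,g(x-\delta v(t))\,\omega(t)\,dt.
\]
Constants in this section depend only on $J$ and $\Lambda$.

\begin{proposition}\label{smooth}
There are $\delta_0,c>0$ such that, for $0<\delta\le\delta_0$ and $0<h\le1$,
\[
\|L(\Delta_hf,g)\|_2+\|L(f,\Delta_{\delta h}g)\|_2\lesssim h^c\|f\|_4\|g\|_4.
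\]
\end{proposition}

\begin{proof}
We may take $f,g$ to be Schwartz functions with $\|f\|_4=\|g\|_4=1$. Let $(f^\circ,g^\circ)$ be either $(\Delta_hf,g)$ or $(f,\Delta_{\delta h}g)$, and put
\[
F(x,y):=f^\circ(x)\overline{f^\circ(x-y)},\qquad G(x,z):=g^\circ(x)\overline{g^\circ(x-\delta z)}.
\]
These have $L^2_x$ norm $O(1)$, uniformly in $y$ and $z$. Expanding the square,
\[
\|L(f^\circ,g^\circ)\|_2^2=\iiint F(x-t,y)\,G\big(x-\delta v(t),v(t+y)-v(t)\big)\,\omega(t)\omega(t+y)\,dx\,dt\,dy.
\]
Let $0<\tau\le1$, and let $\chi$ be smooth, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. By Cauchy--Schwarz in $x$, inserting the factor $\chi(y/\tau)$ changes the integral by $O(\tau)$.

We now replace $t$ by the variable $z=v(t+y)-v(t)$. On the set where $y\ne0$ and $t,t+y$ are interior to $J$,
\[
D:=\partial_tz=v'(t+y)-v'(t)\quad\text{satisfies}\quad|D|\simeq|y|.
\]
So $(y,t)\mapsto(y,z)$ is a diffeomorphism from this set onto a bounded open set $\cO$ that meets each line $y=\text{const}$ in an interval. The inverse $t=t(y,z)$ satisfies
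\begin{equation}\label{inverse}
t_z=1/D,\qquad t_y=-v'(t+y)/D.
\end{equation}
Plancherel's theorem in $x$ gives
\begin{equation}\label{planch}
\|L(f^\circ,g^\circ)\|_2^2=O(\tau)+\frac1{2\pi}\iiint\hat F(\zeta,y)\,\hat G(-\zeta,z)\,K_\zeta(y,z)\,dy\,dz\,d\zeta,
\end{equation}
where the Fourier transforms are taken in the first variable and
\[
K_\zeta:=e^{-i\zeta\Phi}\alpha,\qquad\Phi:=t-\delta v(t),\qquad\alpha:=\omega(t)\,\omega(t+y)\,\chi(y/\tau)/|D|.
\]
The amplitude $\alpha$ has compact support in $\cO$, and we extend $K_\zeta$ by zero. By \eqref{inverse}, on $\cO\cap\{|y|\ge\tau\}$ the derivatives of $\Phi$ up to order four and of $\alpha$ up to order two are $O(\tau^{-C})$.

We have $\Phi_y=-(1-\delta v'(t))\,v'(t+y)/D$. Differentiating this in $t$ and dividing by $D$,
\[
\Phi_{yz}=\frac{v'(t+y)}{D^3}\bigg[(1-\delta v'(t))\,v'(t)\Big(\frac{v''}{v'}(t+y)-\frac{v''}{v'}(t)\Big)+\delta v''(t)D\bigg].
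\]
Let $\delta_0$ be small. By \eqref{curv}, the first term in the bracket has size $\simeq|y|$, while the second is $O(\delta|y|)$. Hence $|\Phi_{yz}|\simeq|y|^{-2}\gtrsim1$ on $\cO$.

H\"ormander's argument \cite{H} now applies. Whenever $(y,z),(y,z')\in\cO$ and $|y|\ge\tau$, the mean value theorem shows that $\Psi(y):=\Phi(y,z)-\Phi(y,z')$ satisfies
\[
|\Psi'|\gtrsim|z-z'|,\qquad|\Psi''|+|\Psi'''|\lesssim\tau^{-C}|z-z'|.
\]
Two integrations by parts, together with the trivial bound, give
\[
\Big|\int K_\zeta(y,z)\overline{K_\zeta(y,z')}\,dy\Big|\lesssim\tau^{-C}(1+|\zeta||z-z'|)^{-2}.
\]
By Schur's test, the operator with kernel $K_\zeta$ has norm $O(\tau^{-C}|\zeta|^{-1/2})$ on $L^2(\R)$.

Consider the two kernels
\begin{equation}\label{kernels}
K_\zeta(y,z)-K_\zeta(y-h,z),\qquad K_\zeta(y,z)-K_\zeta(y,z-h).
\end{equation}
They obey the same operator bound. They are also supported in a fixed square and are pointwise $O(\tau^{-C}h(1+|\zeta|))$. Their operator norms are therefore at most a constant times
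\[
\tau^{-C}\min\big(|\zeta|^{-1/2},\,h(1+|\zeta|)\big)\lesssim\tau^{-C}h^{1/3},
\]
uniformly in $\zeta$.

If $f^\circ=\Delta_hf$, then $F(x,y)=F_0(x,y)-F_0(x,y+h)$, where $F_0(x,y):=f^\circ(x)\overline{f(x-y)}$. After a translation in $y$, we may replace $F$ by $F_0$ and $K_\zeta$ by the first kernel in \eqref{kernels}. By Cauchy--Schwarz in $\zeta$ and Plancherel, the integral in \eqref{planch} is then at most a constant times
\[
\tau^{-C}h^{1/3}\,\|F_0\|_{L^2(\R\times[-C,C])}\|G\|_{L^2(\R\times[-C,C])}\lesssim\tau^{-C}h^{1/3}.
\]
If $g^\circ=\Delta_{\delta h}g$, then $G(x,z)=G_0(x,z)-G_0(x,z+h)$, where $G_0(x,z):=g^\circ(x)\overline{g(x-\delta z)}$, and the second kernel gives the same bound. In both cases $\|L(f^\circ,g^\circ)\|_2^2\lesssim\tau+\tau^{-C}h^{1/3}$. Choose $\tau=h^{1/(3C+3)}$.
\end{proof}

\section{$L^r$ estimates and the maximal function}\label{sec:Lr}

We take $\delta_0$ so small that $|\delta_0v'|\le\frac12$ on $J$, and $N$ so large that $2^{-N}\le\delta_0$. Let $\E_j$ denote averaging over the dyadic intervals of length $2^{-aj}$.

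\begin{lemma}\label{local}
If $k=aj+m$, $l=bj+n$ and $\max(m,n)\ge0$, then
\[
\E_j|T_j(f_k,g_l)|\lesssim2^{-c\max(m,n)}f_k^*\,g_l^*.
\]
\end{lemma}

\begin{proof}
The change of variables $(x,t)\mapsto(x-t,x-\delta v(t))$ gives $\|L(f,g)\|_1\lesssim\|f\|_1\|g\|_1$. Let $I$ be an interval of length $1$. On $I$, the functions $L(\Delta_hf,g)$ and $L(f,\Delta_{\delta h}g)$ depend only on the values of $f$ and $g$ on a fixed dilate $I^*$ of $I$. As bilinear maps into $L^1(I)$, they thus have norm $O(1)$ on $L^1(I^*)\times L^1(I^*)$. By Proposition \ref{smooth} they have norm $O(h^c)$ on $L^4(I^*)\times L^4(I^*)$. The bilinear Riesz--Thorin theorem gives, with a new $c>0$ depending on $s$,
\[
\int_I|L(\Delta_hf,g)|+\int_I|L(f,\Delta_{\delta h}g)|\lesssim h^c\|f\|_{L^s(I^*)}\|g\|_{L^s(I^*)}.
\]
Dilation by $2^{aj}$ turns \eqref{normal} into $L$ with $\delta=\delta_j$. It turns the steps $2^{-k}$ and $2^{-l}$ in \eqref{diff} into $2^{-m}$ and $\delta_j2^{-n}$. If $m\ge n$, apply the first bound to the dilates of $\tilde f_k,g_l$ with $h=2^{-m}$. Otherwise apply the second to the dilates of $f_k,\tilde g_l$ with $h=2^{-n}$.
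\end{proof}

The next lemma is the concave inequality of Remark 2. We include a proof by a standard martingale device.

\begin{lemma}\label{concave}
If $0<r\le1$ and the $F_j\ge0$ are locally integrable, then
\[
\Big\|\sum_jF_j\Big\|_r\le\frac1r\Big\|\sum_j\E_jF_j\Big\|_r.
\]
\end{lemma}

\begin{proof}
Put $F:=\sum_jF_j$, $W:=\sum_j\E_jF_j$ and $W_j:=\sum_{i\in\cJ,\,i\le j}\E_iF_i$. We may assume that $W\in L^r$. The function $W_j\le W$ is constant on dyadic intervals of length $2^{-aj}$, and $F_j=0$ almost everywhere on $\{W_j=0\}$. Integrating over $\{W_j>0\}$ and using the concavity of $x^r$,
\[
\int F_jW^{r-1}\le\int F_jW_j^{r-1}=\int(W_j-W_{j-1})W_j^{r-1}\le\frac1r\int(W_j^r-W_{j-1}^r).
\]
Summing in $j$ gives $\int FW^{r-1}\le\frac1r\int W^r$. By H\"older's inequality,
\[
\int F^r\le\Big(\int FW^{r-1}\Big)^r\Big(\int W^r\Big)^{1-r}\le r^{-r}\int W^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
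For $r\le1$, apply Lemma \ref{concave}, Lemma \ref{local} and \eqref{square}, in that order.

For $r>1$ we interpolate with a bound that has no decay. Let $2<p_1<\infty$. By Cauchy--Schwarz in $t$ and $j$,
\[
\sum_j|T_j(f_{aj+m},g_{bj+n})|\le X^{1/2}Y^{1/2},\quad X(x):=\sum_j\int|f_{aj+m}(x-P(2^{-j}t))|^2|\rho(t)|\,dt,
\]
where $Y$ is defined in the same way from $g_{bj+n}$ and $Q$. For $w\ge0$ of norm $1$ in $L^{(p_1/2)'}$, the first inequality in \eqref{avg} and Fubini's theorem give
\[
\int Xw\lesssim\int\sum_k|f_k|^2\,Mw\lesssim\|f\|_{p_1}^2.
\]
Hence $\|X\|_{p_1/2}\lesssim\|f\|_{p_1}^2$, and similarly $\|Y\|_{p_1/2}\lesssim\|g\|_{p_1}^2$.

Now fix measurable functions $\sigma_j$ with $|\sigma_j|\le1$, and consider the bilinear operator
\[
(f,g)\mapsto\sum_j\sigma_j\,T_j(f_{aj+m},g_{bj+n}).
\]
We have shown that its norm is $O(1)$ from $L^{p_1}\times L^{p_1}$ to $L^{p_1/2}$, and $O(2^{-c\max(m,n)})$ from $L^{p_0}\times L^{p_0'}$ to $L^1$ for each $1<p_0<\infty$. If $p_1>\max(p,q,2)$, then $(\frac1p,\frac1q)$ lies strictly between $(\frac1{p_1},\frac1{p_1})$ and some such point $(\frac1{p_0},\frac1{p_0'})$. The bilinear Riesz--Thorin theorem gives the norm $O(2^{-c\max(m,n)})$ from $L^p\times L^q$ to $L^r$, with a smaller $c>0$, uniformly in the $\sigma_j$. Finally, choose $\sigma_j$ so that each term equals its absolute value.
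\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{proof}[Proof of Theorem \ref{maximal}]
Take $\rho\ge0$ with $\rho=1$ on $\{\frac23\le|t|\le\frac43\}$. Then $\cM_{P,Q}(f,g)\lesssim\sup_{j\in\Z}T_j(|f|,|g|)$. By Lemma \ref{single}, density and monotone convergence, it suffices to bound $\sup_{j\in\cJ}|T_j(f,g)|$ for $f,g\in\cS_0$, uniformly over the sets $\cJ$ considered above. Write
\[
T_j(f,g)=T_j(S_{aj}f,g)+T_j(f-S_{aj}f,S_{bj}g)+\sum_{m,n\ge1}T_j(f_{aj+m},g_{bj+n}).
\]
By \eqref{avg} and \eqref{const}, the first two terms are $O(Mf\cdot Mg)$. For the third, bound the supremum over $j$ by the sum, apply Proposition \ref{key}, and sum over $m$ and $n$.
\end{proof}

\end{document}
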